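# Holomorphic Lie algebroids as centralizers: a short proof of the Laurent-Gengoux–Stiénon–Xu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Gengoux, Stiénon and Xu proved that holomorphic Lie algebroids $A\to X$ correspond to matched pairs $(T^{0,1}X,A^{1,0})$, and that $T^{0,1}X\bowtie A^{1,0}$ computes the cohomology of $A$. We give a short, self-contained proof. One direction takes a direct product of Lie algebras, and the other takes a centralizer. The analytic input is proved by summing one series. The argument also shows that a holomorphic Lie algebroid is the same thing as a morphism of complex Lie algebroids $T^{0,1}X\to L$.

## 1. Introduction

Let $X$ be a paracompact complex manifold of dimension $n$. We write $T^{1,0}$ and $T^{0,1}$ for $T^{1,0}X$ and $T^{0,1}X$. In a chart we put $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$.

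A *complex Lie algebroid* is a smooth complex vector bundle $L$ with a Lie bracket on its sheaf of sections and a bracket-preserving bundle map $\rho:L\to T_{\mathbb C}X$, the anchor, such that
$$[fu,gv]=fg[u,v]+f(\rho(u)g)\,v-g(\rho(v)f)\,u.\tag{1}$$
A *holomorphic Lie algebroid* $A$ is defined in the same way, with holomorphic bundles, sections and functions, and with anchor in $T^{1,0}$. Its sheaf of holomorphic sections is denoted $\mathcal A$. The complex Lie algebroid $A^{1,0}$ is the same bundle with the bracket extended to smooth sections; we construct it in §3.

A *module* over an algebroid is a vector bundle with a flat connection along the algebroid, smooth or holomorphic as appropriate. All morphisms cover the identity of $X$.

The main theorem of [LSX] is the following (Theorem 4.8, Lemma 4.16, and Theorems 4.11 and 4.19 there).

**Theorem A.**

(a) *For every holomorphic Lie algebroid $A$, the pair $(T^{0,1},A^{1,0})$ is a matched pair, with actions $\nabla_vs=\bar\partial_vs$ and $\nabla_sv=\mathrm{pr}^{0,1}[\rho s,v]$.*

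(b) *Every matched pair $(T^{0,1},B)$ with $\rho(B)\subset T^{1,0}$ arises in this way.*

(c) *Modules over $A$ are the same as modules over $T^{0,1}\bowtie A^{1,0}$, and for every module $E$,*
$$H^*(A,E)\cong H^*(T^{0,1}\bowtie A^{1,0},E).$$

Here $H^*(A,E)$ is the hypercohomology of the holomorphic Chevalley–Eilenberg complex of sheaves [ELW].

### Previous work

The proof in [LSX] first constructs a real Lie algebroid $A_R$ as a quotient of a tensor product. It shows that the fibrewise complex structure has zero Nijenhuis torsion, and obtains $A^{1,0}$ as an eigenbundle. It then introduces the two representations, records how the defects of the three matched-pair identities behave under multiplication by functions, and treats each identity in turn. Part (c) uses a further proposition on double complexes of matched pairs.

I know of no other proof of (a) and (b). Later accounts, from Tortella [T] to Meinrenken [Me], take the construction from [LSX]. Bruzzo and Rubtsov [BR] generalize the cohomology statement, starting from the matched pair and double complex of [LSX]. Bursztyn and Drummond [BD] describe holomorphic Lie algebroids differently, by tensors on a real Lie algebroid.

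Part (b) contains the Koszul–Malgrange integrability theorem [KM] as the case of zero bracket and anchor. Part (c) contains Dolbeault's theorem as the case $A=0$. The local existence statements behind these two theorems are taken as known in [LSX].

### What is new

We reverse the order of construction. The large algebroid comes first, defined by the single formula (2) below. The algebroids $A^{1,0}$ and $A_R$, the two representations, the three identities and the double complex are then read off from it, with no separate verification. For the converse, we recover $\mathcal A$ as a centralizer, so it is automatically closed under the bracket.

This proves the following strengthening of (a) and (b), which I have not found in the literature. It assumes neither a complementary subalgebroid nor a condition on its anchor.

**Theorem B.** *The category of holomorphic Lie algebroids over $X$ is equivalent to the category of complex Lie algebroids $L$ equipped with a morphism $\sigma:T^{0,1}\to L$, whose arrows are the morphisms commuting with $\sigma$. The inverse equivalence sends $(L,\sigma)$ to the centralizer in $L$ of the antiholomorphic vector fields.*

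No result of [LSX] is used. Section 2 proves both analytic lemmas from the Cauchy–Pompeiu formula, without elliptic regularity or the Newlander–Nirenberg theorem (compare [DK, §2.2.2] and [K, Ch. I, Prop. 3.7]). Section 3 proves Theorem B and parts (a) and (b), and Section 4 proves (c). Section 5, which is not needed for Theorem A, recovers the principal Poisson results of [LSX].

Several ingredients are borrowed.

- The two inductions in §2 and the iteration of the Cauchy transform are classical [KM, DK, H]. Here smoothness is read directly from the series.
- Testing tensorial identities on holomorphic sections is already done in [LSX]. Antiholomorphic sections are also used for an example in [BR, §5.3].
- Matched pairs of Lie algebroids are due to Lu [L], and their description by direct sums is due to Mokri [Mo].
- The operators $D_j$ in §3 form the Bott connection of a Lie pair [CSX].
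- Formula (2) reflects the view of $X$ as the diagonal in $X\times\overline X$, in the spirit of [W].

## 2. The analysis

Fix $k$ and a polydisc $U=\{|z_j|<\varepsilon\text{ for all }j\}$. Choose a smooth cutoff $\chi(z_k)$ with values in $[0,1]$, equal to $1$ near $0$ and compactly supported in $|z_k|<\varepsilon$.

Let $f$ be a smooth matrix function on $U$ that vanishes for $z_k\notin\operatorname{supp}\chi$. Extend it by zero in $z_k$, and for $z\in U$ put
$$Tf(z)=\frac1\pi\int_{|t|<2\varepsilon}f(z_1,\dots,z_k-t,\dots,z_n)\,\frac{d\lambda(t)}{t},$$
where $\lambda$ is area measure. Differentiation under the integral shows that $Tf$ is smooth and that $T$ commutes with all partial derivatives. Moreover,
$$\bar\partial_kTf=f,\qquad \|Tf\|\le4\varepsilon\|f\|,$$
where $\|\cdot\|$ is the supremum over $U$ of the operator norm. The identity is the Cauchy–Pompeiu formula [H, §1.2]. The bound follows from $\int_{|t|<2\varepsilon}|t|^{-1}d\lambda=4\pi\varepsilon$.

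**Lemma 1.** *Let $a$ be a smooth square-matrix function near $0\in\mathbb C^n$, holomorphic in $z_1,\dots,z_{k-1}$. Near $0$, the equation $\bar\partial_kg=ag$ has a smooth invertible solution that is holomorphic in $z_1,\dots,z_{k-1}$.*

*Proof.* Take $\varepsilon$ so small that $a$ is smooth near $\overline U$ and $4\varepsilon\|a\|\le1/3$. Put $b=\chi a$ and
$$g=I+\sum_{m\ge1}g_m,\qquad g_m=T(b\,T(b\cdots T(b)\cdots))\quad(m\text{ factors }b).$$
Then $\|g_m\|\le3^{-m}$, so $\|g-I\|\le1/2$ and $g$ is invertible.

By the product rule, a derivative of order $p$ of $g_m$ is a sum of $m^p$ expressions of the same shape. In each of them at most $p$ factors $b$ are differentiated, each at most $p$ times. This derivative is therefore bounded by $C_pm^p3^{-m}$, with $C_p$ independent of $m$.

So $g$ is smooth and may be differentiated term by term. This gives $\bar\partial_jg=0$ for $j<k$, and $\bar\partial_kg=bg$, which equals $ag$ near $0$. ∎

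**Lemma 2 (Koszul–Malgrange).** *Let $D_1,\dots,D_n$ be commuting linear operators on the sheaf of smooth sections of a complex vector bundle over a chart, with $D_j(fs)=(\bar\partial_jf)s+fD_js$. Near each point there is a frame killed by all the $D_j$.*

*Proof.* Suppose inductively that a frame $e$, written as a row, is killed by $D_1,\dots,D_{k-1}$. Write $D_ke=-ea$. For $j<k$,
$$0=D_kD_je=D_jD_ke=-e\,\bar\partial_ja.$$
So Lemma 1 applies to $a$, and the frame $eg$ is killed by $D_1,\dots,D_k$. ∎

The common kernel of the $D_j$ consists of the sections with holomorphic coefficients in such a frame. Two such frames therefore differ by a holomorphic matrix. Thus the common kernel is the sheaf of holomorphic sections of a unique holomorphic structure.

**Lemma 3 (Dolbeault–Grothendieck).** *A $\bar\partial$-closed $(0,q)$-form $\omega$ with $q\ge1$ is locally $\bar\partial$-exact.*

*Proof.* Suppose $\omega$ involves only $d\bar z_1,\dots,d\bar z_k$, and induct on $k$. If $k=0$, then $\omega=0$.

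Otherwise write $\omega=d\bar z_k\wedge\alpha+\beta$, where $\alpha$ and $\beta$ involve only $d\bar z_1,\dots,d\bar z_{k-1}$. Since $\bar\partial\omega=0$, all coefficients are holomorphic in $z_{k+1},\dots,z_n$. Apply $T$ coefficientwise. Near $0$, the closed form $\omega-\bar\partial T(\chi\alpha)$ involves only $d\bar z_1,\dots,d\bar z_{k-1}$, so it is locally exact by induction. ∎

## 3. The correspondence

### Two remarks on the definitions

**Frames.** Given a bundle with a map $\rho$ to $T_{\mathbb C}X$, any skew choice of brackets on a frame extends uniquely to a skew bracket satisfying (1). For such a bracket put
$$R(u,v)=[\rho u,\rho v]-\rho[u,v],\qquad \operatorname{Jac}(u,v,w)=[u,[v,w]]-[v,[u,w]]-[[u,v],w].$$
By (1), $R$ is bilinear over functions, and the alternating expression $\operatorname{Jac}$ satisfies
$$\operatorname{Jac}(u,v,fw)=f\operatorname{Jac}(u,v,w)+(R(u,v)f)\,w.$$
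So the bracket defines a Lie algebroid as soon as $R$ and $\operatorname{Jac}$ vanish on the frame. Likewise, an anchor-preserving bundle map is a morphism as soon as it preserves the brackets of a frame.

**Matched pairs.** A *matched pair* consists of Lie algebroids $P$ and $Q$, each a module over the other, such that
$$[\rho x,\rho y]=\rho(\nabla_xy)-\rho(\nabla_yx),$$
$$\nabla_x[y,y']=[\nabla_xy,y']+[y,\nabla_xy']+\nabla_{\nabla_{y'}x}\,y-\nabla_{\nabla_yx}\,y'$$
for sections $x$ of $P$ and $y,y'$ of $Q$, and such that the second identity also holds with $P$ and $Q$ exchanged.

On $P\oplus Q$, set $[x,y]=\nabla_xy-\nabla_yx$. Rule (1) for this bracket says that both operators $\nabla$ are connections. The first identity says that $R(x,y)=0$. The $Q$-component of $\operatorname{Jac}(x,y,y')=0$ is the second identity, and its $P$-component is the flatness condition $\nabla_{[y,y']}x=[\nabla_y,\nabla_{y'}]x$. The same holds with $P$ and $Q$ exchanged.

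Thus a matched pair is exactly a Lie algebroid structure on $P\oplus Q$ having $P$ and $Q$ as subalgebroids. This algebroid is $P\bowtie Q$.

### From $A$ to $L$: a direct product

Let $\overline\Theta$ be the sheaf of antiholomorphic vector fields. Locally these are the fields $\sum f_j\bar\partial_j$ with each $f_j$ antiholomorphic. They commute with holomorphic vector fields.

**Proposition 4.** *Let $A$ be a holomorphic Lie algebroid. The bundle $L_A=T^{0,1}\oplus A$, with anchor $v+s\mapsto v+\rho s$, has a unique complex Lie algebroid structure such that*
$$[v+s,\;w+t]=[v,w]+[s,t]_A\qquad(v,w\in\overline\Theta,\ \ s,t\in\mathcal A).\tag{2}$$

*Proof.* Choose a chart and a holomorphic frame $(e_a)$ of $A$. Impose (2) on the frame $(\bar\partial_j,e_a)$ and extend by (1).

Then (2) holds in full. For two sections of $\overline\Theta$, or two of $\mathcal A$, this is because the original brackets obey (1). For a mixed pair, with $f$ antiholomorphic and $g$ holomorphic,
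$$[f\bar\partial_j,\,ge_a]=f(\bar\partial_jg)\,e_a-g(\rho(e_a)f)\,\bar\partial_j=0.\tag{3}$$
Formula (2) determines the bracket and involves no choices, so the local brackets glue.

By (2), our frame lies in the direct product Lie algebra $\overline\Theta\times\mathcal A$. The anchor is a homomorphism on this Lie algebra, since holomorphic and antiholomorphic vector fields commute. Hence $R$ and $\operatorname{Jac}$ vanish on the frame. ∎

### From $L$ to $A$: a centralizer

**Proposition 5.** *Let $\sigma:T^{0,1}\to L$ be a morphism of complex Lie algebroids. Let $\mathcal A$ be the sheaf of sections of $L$ whose germs commute with all germs in $\sigma(\overline\Theta)$. Then $\mathcal A$ defines a holomorphic Lie algebroid structure $A$ on the bundle $B=\rho^{-1}(T^{1,0})$, and $L=L_A$.*

*Proof.* Since $\rho\sigma$ is the inclusion, we may identify $T^{0,1}$ with its image. Then $\mathrm{pr}^{0,1}\circ\rho$ is a projection onto $T^{0,1}$ with kernel $B$, so $L=T^{0,1}\oplus B$.

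In a chart put $D_j=[\bar\partial_j,\cdot\,]$. These operators commute by the Jacobi identity, and
$$\rho(D_ju)=[\bar\partial_j,\rho u],\qquad [f\bar\partial_j,u]=fD_ju-(\rho(u)f)\,\bar\partial_j.\tag{4}$$
The first formula shows that the $D_j$ preserve sections of $B$. The second shows that $\mathcal A$ is their common kernel on $B$. Indeed, if $u\in\mathcal A$, then $f=1$ gives $D_ju=0$, and $f=\bar z_k$ then shows that $\rho u$ has type $(1,0)$. The converse is immediate.

By Lemma 2, $\mathcal A$ is the sheaf of holomorphic sections of a holomorphic structure on $B$. Being a centralizer, it is closed under the bracket. By the first formula in (4), $\rho$ maps it to holomorphic vector fields. So it defines a holomorphic Lie algebroid $A$. The bracket of $L$ satisfies (2) by the definition of $\mathcal A$, and hence $L=L_A$. ∎

**Proof of Theorem B.** By Proposition 5, every $(L,\sigma)$ is isomorphic to some $L_A$ with its inclusion of $T^{0,1}$. A holomorphic morphism $\varphi:A\to A'$ gives a morphism $\mathrm{id}\oplus\varphi:L_A\to L_{A'}$, by (2) applied to a frame. Conversely, a morphism $L_A\to L_{A'}$ fixing $T^{0,1}$ maps the centralizer $\mathcal A$ into the centralizer $\mathcal A'$. It is therefore $\mathrm{id}\oplus\varphi$ for a unique holomorphic morphism $\varphi$. ∎

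**Proof of Theorem A(a) and (b).** By (1) and (2), both summands of $L_A$ are subalgebroids, so they form a matched pair. The second summand extends the bracket of $\mathcal A$ to smooth sections, so it is $A^{1,0}$. The first equality in (3) holds for all smooth $f,g$, and says that
$$[v,s]=\bar\partial_vs-\mathrm{pr}^{0,1}[\rho s,v].$$
This identifies the two actions and proves (a).

For (b), apply Proposition 5 to $L=T^{0,1}\bowtie B$. The hypothesis on the anchor gives $\rho^{-1}(T^{1,0})=B$. ∎

**Remark (agreement with the definition of $A^{1,0}$ in [LSX]).** The real subbundle
$$\rho^{-1}(TX)=\{\overline{\rho s}+s: s\in A\}\subset L_A$$
is closed under the bracket, because real vector fields are. It is thus a real Lie algebroid structure on $A$, and by (2) it extends the bracket of $\mathcal A$. This is the algebroid $A_R$ of [LSX].

Let $j$ be its fibrewise complex structure. The map $s\mapsto\frac12(s-i\,js)$, from $A$ onto the $i$-eigenbundle of $j$ in $A_R\otimes\mathbb C$, preserves anchors. It preserves brackets of holomorphic sections, since on these the bracket is $j$-bilinear. So it identifies our $A^{1,0}$ with theirs.

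## 4. Modules and cohomology

We now prove Theorem A(c).

**Modules.** Let $(E,\nabla^A)$ be an $A$-module, with sheaf of holomorphic sections $\mathcal E$. There is a unique $L_A$-connection on $E$ with
$$\nabla_{v+s}\,\phi=\nabla^A_s\phi\qquad(v\in\overline\Theta,\ s\in\mathcal A,\ \phi\in\mathcal E).\tag{5}$$
To see this, impose (5) on $(\bar\partial_j,e_a)$ and a holomorphic frame of $E$. The connection rules then give (5) in full, so the local connections glue. The curvature is a tensor, and by (2) it vanishes on the sections appearing in (5). Hence $E$ is an $L_A$-module.

Conversely, let $E$ be an $L_A$-module. The operators $\nabla_{\bar\partial_j}$ commute, and their common kernel $\mathcal E$ does not depend on the chart. By Lemma 2 it defines a holomorphic structure. For $s\in\mathcal A$, flatness and (2) show that $\nabla_s$ commutes with the $\nabla_{\bar\partial_j}$, so it preserves $\mathcal E$. This makes $E$ an $A$-module satisfying (5). The two constructions are mutually inverse.

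**Cohomology.** Put $F^p=\wedge^pA^*\otimes E$. Let $\mathcal F^p$ be its sheaf of holomorphic sections, and let $\mathcal C^{p,q}$ be the sheaf of smooth $F^p$-valued $(0,q)$-forms. The Chevalley–Eilenberg complexes of sheaves of $A$ and $L_A$ are $(\mathcal F^\bullet,d_A)$ and $(\mathcal C^\bullet,d)$, where $\mathcal C^m=\bigoplus_{p+q=m}\mathcal C^{p,q}$. Both differentials are given by
$$d\alpha(u_0,\dots,u_m)=\sum_i(-1)^i\nabla_{u_i}\big(\alpha(\dots\widehat{u_i}\dots)\big)+\sum_{i<j}(-1)^{i+j}\alpha([u_i,u_j],\dots\widehat{u_i}\dots\widehat{u_j}\dots).$$

Evaluate this on the frame $(\bar\partial_j,e_a)$. For $\alpha\in\mathcal F^p$ we get $d\alpha=d_A\alpha$, because by (2) and (5) every term vanishes when some argument is a $\bar\partial_j$. The scalar cochains $d\bar z_j$ are closed, and $df=\bar\partial f+\rho^*\partial f$ for a smooth function $f$. The Leibniz rule now gives
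$$d(f\,d\bar z_I\wedge\alpha)=\bar\partial f\wedge d\bar z_I\wedge\alpha+(-1)^{|I|}d\bar z_I\wedge(\rho^*\partial f\wedge\alpha+f\,d_A\alpha).\tag{6}$$

Every local cochain is a sum of such terms. So $\mathcal C^\bullet$ is the total complex of a bounded double complex whose differential in the $q$-direction is $\bar\partial$. By Lemma 3, applied in a holomorphic frame, each row
$$0\to\mathcal F^p\to\mathcal C^{p,0}\to\mathcal C^{p,1}\to\cdots$$
is exact. Hence the inclusion $\mathcal F^\bullet\to\mathcal C^\bullet$ is a quasi-isomorphism. The sheaves $\mathcal C^m$ are fine, so their global sections compute hypercohomology. Therefore
$$H^*(A,E)=\mathbb H^*(X,\mathcal F^\bullet)\cong H^*(\Gamma(X,\mathcal C^\bullet))=H^*(L_A,E).\qquad∎$$

The algebroid $L_A$ is also elliptic, meaning that $\operatorname{Re}\circ\rho$ maps onto $TX$. This already holds on the summand $T^{0,1}$.

## 5. The Poisson statements

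Frame computations also give Theorems 2.7 and 4.21 and Corollary 4.26 of [LSX]. The link with generalized complex geometry goes back to Gualtieri and Hitchin; see [G].

Let $J$ be the complex structure of $X$, and let $\pi=\pi_R+i\pi_I$ be a smooth complex bivector field. Write $\pi^\sharp\alpha=\pi(\alpha,\cdot)$ and
$$\mathbb J_\pi=\begin{pmatrix}J&\pi_I^\sharp\\0&-J^*\end{pmatrix}.$$
For a bivector field $P$, let $[\cdot,\cdot]_P$ be the Koszul bracket of 1-forms. It satisfies (1) with anchor $P^\sharp$, and $[df,dg]_P=d(P(df,dg))$. When $\pi$ is holomorphic Poisson, this bracket on holomorphic 1-forms defines the holomorphic Lie algebroid $(T^*X)_\pi$.

**Theorem C.** *The following are equivalent:*

(i) *$\pi$ is a holomorphic Poisson structure;*

(ii) *$\pi_R^\sharp=\pi_I^\sharp J^*$, and $(\pi_I,J)$ is a Poisson–Nijenhuis structure;*

(iii) *$\pi_R^\sharp=\pi_I^\sharp J^*$, and $\mathbb J_\pi$ is a generalized complex structure.*

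*In this case, for $A=(T^*X)_\pi$, the algebroid $L_A$ is isomorphic to the $(-i)$-eigenbundle of $\mathbb J_{4\pi}$. Holomorphic Poisson cohomology is the cohomology of this eigenbundle. It is computed by the double complex $\Omega^{0,q}(X,\wedge^pT^{1,0})$ with differentials $\bar\partial$ and $d_\pi(d\bar z_I\otimes Q)=d\bar z_I\otimes[\pi,Q]$.*

*Proof.* The condition $\pi_R^\sharp=\pi_I^\sharp J^*$ is equivalent to $\pi^\sharp J^*=i\pi^\sharp$, that is, to $\pi$ having type $(2,0)$. We may assume this throughout. Put $\pi_{kl}=\pi(dz_k,dz_l)$.

*(i)⇔(ii).* We have $J\pi_I^\sharp=\pi_I^\sharp J^*$, and $J$ has zero Nijenhuis torsion. So (ii) means that $\pi_I$ is Poisson and that
$$C(\alpha,\beta)=[J^*\alpha,\beta]_{\pi_I}+[\alpha,J^*\beta]_{\pi_I}-J^*[\alpha,\beta]_{\pi_I}-[\alpha,\beta]_{\pi_R}$$
vanishes. By (1), $C$ is a real skew tensor. Since $\pi_R=(\pi+\bar\pi)/2$ and $\pi_I=(\pi-\bar\pi)/2i$,
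$$C(dz_k,d\bar z_l)=0,\qquad C(dz_k,dz_l)=\tfrac1{2i}(2i-J^*)d\pi_{kl}-\tfrac12d\pi_{kl}=\bar\partial\pi_{kl}.$$
Thus $C=0$ exactly when $\pi$ is holomorphic. In that case $[\pi,\bar\pi]=0$, so $-4[\pi_I,\pi_I]=[\pi,\pi]+\overline{[\pi,\pi]}$. The two terms have types $(3,0)$ and $(0,3)$, so $\pi_I$ is Poisson exactly when $\pi$ is.

*(i)⇔(iii).* Condition (i) is invariant under scaling, so we may work with $\mathbb J_{4\pi}$. Put $H_k=\pi^\sharp dz_k$ and $u_k=H_k+dz_k$. Let $K$ be the bundle with frame $(\bar\partial_j,u_k)$. It is isotropic of rank $2n$, and $K\cap\overline K=0$.

Since $4\pi_I^\sharp dz_k=-2iH_k$, the real operator $\mathbb J_{4\pi}$ acts on $K$ by $-i$. It is therefore orthogonal with square $-1$. It is a generalized complex structure exactly when $K$ is closed under the Courant bracket.

On an isotropic subbundle that bracket is $[Y+\xi,Z+\eta]=[Y,Z]+\mathcal L_Y\eta-\iota_Zd\xi$, and it satisfies (1). So closure can be tested on the frame:
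$$[\bar\partial_j,\bar\partial_k]=0,\qquad[\bar\partial_j,u_k]=\sum_l(\bar\partial_j\pi_{kl})\,\partial_l,\qquad[u_k,u_l]=[H_k,H_l]+d\pi_{kl}.\tag{7}$$
The middle brackets lie in $K$ exactly when they vanish, that is, when $\pi$ is holomorphic. Given this, the last brackets lie in $K$ exactly when $[H_k,H_l]=\pi^\sharp d\pi_{kl}$. This is the Jacobi identity for $\pi$ on coordinate functions.

*The final assertions.* The bundle isomorphism $L_A\to K$ given by $v+\xi\mapsto v+\pi^\sharp\xi+\xi$ preserves anchors. By (2) and (7) it preserves the brackets of the frame $(\bar\partial_j,dz_k)$, so it is an isomorphism of Lie algebroids.

Holomorphic Poisson cohomology is by definition $H^*(A,\mathbb C)$, with $d_A=[\pi,\cdot\,]$. Theorem A(c) identifies it with the cohomology of $L_A\cong K$, and formula (6) reads $d=\bar\partial+(-1)^qd_\pi$. ∎

## References

[BD] H. Bursztyn and T. Drummond, *Lie theory of multiplicative tensors*, arXiv:1705.08579.

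[BR] U. Bruzzo and V. Rubtsov, *Cohomology of skew-holomorphic Lie algebroids*, arXiv:1003.1823.

[CSX] Z. Chen, M. Stiénon and P. Xu, *From Atiyah classes to homotopy Leibniz algebras*, arXiv:1204.1075.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[ELW] S. Evens, J.-H. Lu and A. Weinstein, *Transverse measures, the modular class and a cohomology pairing for Lie algebroids*, Quart. J. Math. 50 (1999), 417–436.

[G] M. Gualtieri, *Generalized complex geometry*, arXiv:math/0401221.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland, 1973.

[K] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

[KM] J.-L. Koszul and B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. 9 (1958), 102–109.

[L] J.-H. Lu, *Poisson homogeneous spaces and Lie algebroids associated to Poisson actions*, Duke Math. J. 86 (1997), 261–304.

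[LSX] C. Laurent-Gengoux, M. Stiénon and P. Xu, *Holomorphic Poisson manifolds and holomorphic Lie algebroids*, Int. Math. Res. Not. (2008); arXiv:0707.4253.

[Me] E. Meinrenken, *A note on the cohomology of pullback Lie algebroids*, SIGMA (2026), Paper 107; arXiv:2607.23859.

[Mo] T. Mokri, *Matched pairs of Lie algebroids*, Glasgow Math. J. 39 (1997), 167–181.

[T] P. Tortella, *Λ-modules and holomorphic Lie algebroid connections*, arXiv:1108.3306.

[W] A. Weinstein, *The integration problem for complex Lie algebroids*, Progr. Math. 252, Birkhäuser, 2007, 93–109; arXiv:math/0601752.
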